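\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cO{\mathcal O}
\def\cB{\mathcal B}
\def\cG{\mathcal G}
\def\cM{\mathcal M}
\def\cD{\mathcal D}
\def\cY{\mathcal Y}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\title{The Full Algebra of Integrals of Quantum Systems\\ Associated with Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Olshanetsky and Perelomov [1] attached to a root system five types of quantum Hamiltonians: rational (I), hyperbolic (II), trigonometric (III), elliptic (IV), and rational with an oscillator term (V). For types I--III and the constants that come from symmetric spaces, they proved that the radial parts of Laplace operators give exactly a certain subalgebra $\tilde S$ of the algebra $S$ of all integrals of motion. This subalgebra is singled out by Weyl invariance and by conditions at the origin. It has since been constructed for all constants, and also for type IV [2--4].

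Less is known about $S$ itself. For noninteger couplings, Taniguchi [5] showed that the symbol of an integral is Weyl invariant, provided it is constant. For integer couplings there are additional integrals. In types I--III they are obtained from a Baker--Akhiezer function [6,7], and type I with partly integer couplings is treated in [8]. Their existence in type IV was conjectured in [6] and proved in [9] for $A_n$ and in [10] in general. These proofs use differential Galois theory and do not give the symbols or orders of the integrals. Explicit formulas are known in rank one and for $A_2$ and $B_2$ with coupling one [11].

In this paper we determine $S$ for every irreducible root system and all complex constants, assuming no invariance, periodicity or growth of the integrals. For types II--IV the answer has two parts.
\begin{enumerate}
\item The symbols of the periodic integrals are exactly the quasi-invariant polynomials (Theorem 1). For integer couplings, the spectral variety of the elliptic system is therefore a Gorenstein flat deformation of that of the rational system.
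\item If some coupling is not an integer, every integral is periodic. If all are integers, $S$ is the algebra of all differential operators on the spectral variety that commute with the energy (Theorem 2). For some elliptic $BC_n$ systems these operators act on a module of rank one instead of on functions.
\end{enumerate}
Types I and V are simpler and are described in Theorem 3. In Sec.~8 we list the symmetric spaces for which the radial parts exhaust $S$. We do not compute the symbols of the nonperiodic integrals, and we do not consider commutative subalgebras in type V.

The local analysis extends the rank-one reduction of [5] and uses the invariant function spaces of Chalykh [12]. The global construction uses sheaves of operators as in [13,14], the nondegenerate form of Etingof and Ginzburg [15], and a parity argument. Symmetry under the formal adjoint was used to prove commutativity in [4].

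\section{Quantum Systems and Their Walls}

Let $R$ be an irreducible root system of rank $n$, possibly nonreduced, in a complexified Euclidean space $V$. Let $W$ be its Weyl group, and put $q_\alpha=(q,\alpha)$. For a discrete subgroup $\Gamma\subset\C$ put $\wp(z)=z^{-2}+\sum_{\gamma\in\Gamma\setminus0}((z-\gamma)^{-2}-\gamma^{-2})$. Up to a factor and an additive constant, the Hamiltonians of [1] are
\be L=\Delta-u(q),\qquad u(q)=\sum_{\alpha\in R_+}c_\alpha\,\wp(q_\alpha).\ee
We allow any $W$-invariant $c_\alpha\in\C$. The group $\Gamma$ has rank 0 in type I, rank 1 in types II and III, and rank 2 in type IV. Type V is obtained from type I by adding $\omega^2(q,q)$ to $u$, with $\omega\ne0$. For $R=BC_n$ we allow the more general Inozemtsev potential
\be\label{ino} u=2k(k+1)\sum_{i<j}\bigl(\wp(q_i-q_j)+\wp(q_i+q_j)\bigr)+\sum_{i,\nu}k_\nu(k_\nu+1)\,\wp(q_i-\omega_\nu),\ee
where $\omega_0=0,\omega_1,\dots$ represent $\frac12\Gamma/\Gamma$. In all cases $u$ is even and invariant under $W\ltimes\Lambda$, where $\Lambda=\{q: q_\alpha\in\Gamma\text{ for all }\alpha\in R\}$.

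{\bf Definition 1.} {\em An integral of motion} (IM) {\em is a differential operator commuting with $L$, with holomorphic coefficients in a fixed small ball about a generic point. The algebra of all} IM {\em is denoted by $S$.}

Smooth coefficients on a real ball give the same algebra, by Lemma 1 below. We shall see that every IM is meromorphic on $V$. In types II--IV, let $S_0$ be the algebra of $\Lambda$-periodic IM, and put $\tilde S=S_0^W$. We write $F_d$ for the filtration by order and $\sigma(P)(q,\xi)$ for the principal symbol, or simply the symbol. We put $I=\C[\xi]^W$.

A {\em wall} is the fixed hyperplane $\pi$ of a reflection $s_\pi\in W\ltimes\Lambda$. All poles of $u$ lie on walls. Near a generic point of $\pi$ we use orthonormal coordinates $(t,y)$ with $\pi=\{t=0\}$, and dual coordinates $(\tau,\eta)$. There $u=k(k+1)t^{-2}+u_1$ for some $k\in\C$, with $u_1$ holomorphic and even in $t$.

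{\bf Definition 2.} {\em The index $m_\pi$ is the integer $m\ge0$ with $k(k+1)=m(m+1)$, or $\infty$ if there is none. A system is called integer if all indices are finite. A function $f(q,\xi)$, polynomial in $\xi$, satisfies the wall condition at $\pi$ if it is holomorphic at generic points of $\pi$ and its Taylor series in $(t,\tau)$ has no terms of odd total degree less than $2m_\pi$.}

Let $m_\alpha$ be the largest index of a wall orthogonal to $\alpha$. We make one exception, for the potential (\ref{ino}) of type IV when the walls $q_i=\omega_\nu$ have finite indices $m_0,\dots,m_3$. Put $\mu=(m_0+\frac12,\dots,m_3+\frac12)$. Exactly four of the vectors $\beta=\frac12(1,\pm1,\pm1,\pm1)$ satisfy $(\beta,\mu)\in\Z$. These vectors $\beta_1,\dots,\beta_4$ are orthonormal, and their sum is $(2,0,0,0)$. For the roots along the coordinate axes we put $m_\alpha=m_*$, where
\be\label{genus} 2m_*+1=\sum_{j=1}^4|(\beta_j,\mu)|.\ee
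This is the genus of the corresponding Treibich--Verdier potential (cf.\ [16]). From (\ref{genus}) we get $m_*\ge\max m_\nu$, with equality if $m_2=m_3=0$.

The algebra of {\em quasi-invariants} is
\be Q=\{f\in\C[\xi]:\ f-s_\alpha f\ \text{is divisible by}\ \xi_\alpha^{2m_\alpha+1}\ \text{for all}\ \alpha\in R\}.\ee
For $m_\alpha=\infty$ the condition means $s_\alpha f=f$.

\section{Integrals near a Wall}

{\bf Lemma 1.} {\em Let $\ord P\le d$, and let $a_r$ be the part of degree $r$ in $\xi$ of the full symbol of $P$. The $q$-derivatives of order $r+1$ of $a_r$ are universal linear expressions in the coefficients of $[L,P],a_{r+1},\dots,a_d$ and their derivatives. The coefficients of these expressions are constants or derivatives of $u$.}

{\bf Proof.} The part of degree $r+1$ of the full symbol of $[L,P]$ is $2(\xi,\partial_q)a_r$ plus terms involving only $u$ and $a_{r+1},\dots,a_d$. By the representation theory of $sl_2$, the operator $(\xi,\partial_q)$ maps polynomials of bidegree $(r+1,r)$ in $(q,\xi)$ bijectively onto those of bidegree $(r,r+1)$. Apply this to the Taylor expansion at any point. $\square$

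Thus an IM is recovered from a finite jet at one point by successive integrations, and so is any $P$ with $[L,P]\in S$. Such operators continue analytically along all paths avoiding the walls. Near a generic point of a wall their coefficients lie in $\cO[t^{-1},\log t]$, where $\cO$ denotes holomorphic functions. Also $\dim F_dS<\infty$, and the symbol of an IM is polynomial in $q$ (Berezin's lemma, see [1]).

We first consider one variable. Put $\ell=\partial_t^2-k(k+1)t^{-2}$ and $\vartheta=t\partial_t$, and let $m$ be the index. Give $t,\partial_t,\log t$ the weights $1,-1,0$. If $m=\infty$, let $B$ be the algebra generated by $t^2$ and $\ell$. Otherwise let $B$ consist of the operators over $\C[t,t^{-1}]$ preserving $t^{-m}\C[t^2]+t^{m+1}\C[t^2]$.

{\bf Lemma 2.} {\em The algebra $B$ is stable under the formal adjoint, and $\gr B$ is spanned by the monomials $t^a\tau^b$, $a,b\ge0$, with $a+b$ even or greater than $2m$. If $P$ has coefficients in $\C[t,t^{-1},\log t]$ and $[\ell,P]\in B$, then $P\in B$.}

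{\bf Proof.} The operators $t^2,\vartheta+\frac12,\ell$ span $sl_2$, and $t^2\ell=\chi(\vartheta)$ with $\chi(j)=(j+k)(j-k-1)$. For $m=\infty$, the algebra $B$ is therefore spanned by the $t^{2a}\vartheta^b$ and $\vartheta^b\ell^a$, which gives the first assertion.

For finite $m$, let $E$ be the set of exponents occurring in $t^{-m}\C[t^2]+t^{m+1}\C[t^2]$. Then $t^w\phi(\vartheta)\in B$ if and only if $\phi$ vanishes on $\{j\in E:j+w\notin E\}$. This set has $\max(0,-w)$ elements for even $w$, and $\max(0,-w,(2m+1-w)/2)$ elements for odd $w$. This gives $\gr B$. The set is stable under $j\mapsto-1-w-j$, because $j\in E$ is equivalent to $-1-j\notin E$. This gives stability under the adjoint.

A nonzero homogeneous element of $B$ has weight plus order at least 0, and $\ad\ell$ lowers this sum. Hence $B$ is a sum of finite-dimensional $sl_2$-modules, and $B=[\ell,B]+\ker\ad t^2$. In the second assertion we may therefore assume that $[\ell,P]$ is a polynomial in $t$ and that $P\neq0$ has a single weight. If $r=\ord P$, the leading coefficient of $P$ is constant. So $P$ has weight $-r$, and $[\ell,P]=0$. In particular, an operator of weight $-r$ and order less than $r$ that commutes with $\ell$ is zero.

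Applying this to $[\vartheta,P]+rP$, we get $P=t^{-r}\phi(\vartheta)$, where
\[ \phi(j)/\phi(j-2)=\chi(j)/\chi(j-r).\]
In each class modulo $2\Z$ the left side has equally many poles and zeros, and the sum of the poles minus the sum of the zeros is nonnegative. For odd $r$, the zero $k+1$ must then be congruent to the pole $r-k$. So $k$ is an integer, and taking $k=m$ gives $r\ge2m+1$. Thus in every case there is $P'\in B$ of weight $-r$ with $\sigma(P')=\sigma(P)$. Counting weight plus order gives $[\ell,P']=0$, and hence $P=P'$. $\square$

Call an operator {\em admissible at $\pi$} if each term of its expansion by weight in $t$ lies in $B\otimes\cD_y$, where $\cD_y$ denotes the holomorphic differential operators in $y$. For finite $m=m_\pi$ this means that the operator preserves
\be \cM_\pi=t^{-m}\cO^{\rm ev}+t^{m+1}\cO^{\rm ev},\ee
where $\cO^{\rm ev}$ denotes the germs even in $t$. For $m_\pi=\infty$ it implies $s_\pi$-invariance. An operator is {\em admissible} if it is meromorphic, holomorphic off the walls, and admissible at each wall. Admissible operators form an algebra that contains $L$ and is stable under the adjoint. Their symbols satisfy the wall conditions, and the poles of their coefficients have order at most the order of the operator.

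{\bf Proposition 1.} {\em If $P\in S$, or more generally $[L,P]\in S$, then $P$ extends to an admissible operator on $V$.}

{\bf Proof.} Continue $P$ to a generic point of a wall and expand it by weight, $P=\sum P_w$. Suppose that $[L,P]$ is admissible there and that $w$ is minimal with $P_w\notin B\otimes\cD_y$. The operator $L-\ell$ is admissible and has only nonnegative weights. Taking the terms of weight $w-2$ gives $[\ell,P_w]\in B\otimes\cD_y$, contrary to Lemma 2.

We apply this first to IM and then to operators with $[L,P]\in S$. No branch contains logarithms, so these operators are single-valued off the walls. They extend meromorphically by Hartogs' theorem. $\square$

For $\lambda\in\Lambda$, let $\theta_\lambda$ be the formal adjoint followed by the substitution $q\mapsto\lambda-q$, and put $\theta=\theta_0$. This involutive antiautomorphism fixes $L$ and preserves admissibility. It acts on symbols by $f(q,\xi)\mapsto f(\lambda-q,\xi)$.

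{\bf Proposition 2.} {\em In types} II--IV, {\em the algebra $S_0$ is commutative and its symbols are independent of $q$. If the system is not integer, then $S=S_0$. In type} IV, {\em every periodic admissible operator belongs to $S_0$.}

{\bf Proof.} Suppose that an algebra of operators is stable under all $\theta_\lambda$ and has only constant symbols. The symbol of $P-\theta_\lambda P$ is then both invariant and anti-invariant, so $\theta_\lambda P=P$. Hence such an algebra is commutative and consists of periodic operators.

This applies to $S_0$, whose symbols are periodic polynomials. In type IV it applies to the algebra of periodic admissible operators, whose symbols are holomorphic on the compact torus $V/\Lambda$; this algebra contains $L$. Finally, let $m_\pi=\infty$. Every IM is then invariant under the reflections in all images of $\pi$ under $W\ltimes\Lambda$. Their products include translations spanning $V$, so the symbols of $S$ are constant. $\square$

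\section{Periodic Integrals of Integer Elliptic Systems}

In Secs.~4 and 5 the system is integer and of type IV. We regard the walls as divisors on the abelian variety $A=V/\Lambda$.

For a $W$-stable affine open set $U\subset A$, let $\cB(U)$ be the algebra of operators with rational coefficients that are admissible on $U$. This defines a quasi-coherent sheaf on $A/W$, with $\cB(A)=S_0$. We have
\[ \cG=\gr\cB\subset\cG'\subset\cG^0\subset\cO_A[\xi],\]
where $\cG'$ is defined by all the wall conditions, and $\cG^0$ by the conditions at the walls through 0. Let $Q^0\subset\C[\xi]$ also be defined by the conditions at the walls through 0.

If $R$ is reduced, each root is part of a basis of the root lattice, so the divisor $q_\alpha\in\Gamma$ on $A$ is connected. Every wall of positive index then passes through 0, and $\cG^0=\cG'$, $Q^0=Q$.

Let $\Sigma$ be the set of $\xi$ lying on at least two reflecting hyperplanes.

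{\bf Lemma 3.} {\em The algebra $\cG(U)$ contains $C=\cO_A(U)[\xi]^W$. If $g\in I$ vanishes on $\Sigma$, some power of $g$ maps $\cG'$ into $\cG$.}

{\bf Proof.} We use Dunkl operators as in [13]. For each wall meeting $U$, with unit normal $e_\pi$, choose $f_\pi$ regular on $U\setminus\pi$ with polar part $1/t$. Put
\[ \nabla_v=\partial_v+\sum_\pi m_\pi(v,e_\pi)f_\pi s_\pi.\]
Near the $W$-orbit of a generic point of a wall of index $m$, these operators preserve each of the spaces $|t|^{-m}\cO$ and $t|t|^{m-1}\cO$ (with $t$ real). Given a homogeneous $a\in C$, average $a(q,\nabla)$ over $W$ and restrict the result to invariant functions. We get a differential operator with symbol $a$ that preserves $|t|^{-m}\cO^{\rm ev}$ and $|t|^{m+1}\cO^{\rm ev}$. It lies in $\cB(U)$.

Let $\mathfrak a\subset C$ be the annihilator of the finitely generated module $\cG'(U)/\cG(U)$, and let $Z\subset U\times V$ be its zero set. By Lemma 2, a homogeneous $b\in\cG'(U)$ is, at each wall, the symbol of an admissible operator with formal Laurent coefficients. Approximate the lower coefficients to high order by rational functions, at all walls simultaneously, and clear the remaining poles by an invariant function of $q$. This shows that $\mathfrak a$ contains a function $h(q)$ that vanishes identically on no wall.

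Both $\cG$ and $\cG'$ are stable under Poisson brackets with $C$, so $\mathfrak a$ is a Poisson ideal. At any point, the Hamiltonian vector fields of $C$ span the tangent space to the fixed locus of the stabilizer. Hence $Z$ contains, with each point, the component of this fixed locus through that point. If $\xi\notin\Sigma$, the stabilizer is trivial or generated by one reflection. The component is then $U\times V$ or $(\pi\cap U)\times e_\pi^\perp$, and $h$ does not vanish identically on it. Thus $Z\subset U\times\Sigma$, and the Nullstellensatz applies. $\square$

Fix a finite affine cover $\{U_a\}$ of $A$ by sets stable under $W$ and $q\mapsto-q$. Let $f\in\C[\xi]$ be homogeneous of degree $d$. A {\em lifting of $f$ of depth $j\ge1$} is a family $P_a\in\cB(U_a)$ with $\sigma(P_a)=f$ and $\ord(P_a-P_b)\le d-j$. A lifting of depth greater than $d$ is an element of $S_0$. We write $\sigma_r$ for the symbol in order $r$.

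{\bf Lemma 4.} {\em Let $(P_a)$ be a lifting of depth $j$ fixed by $\theta$ and by a subgroup $W_0\subset W$, and let $r=d-j$. Then $\sigma_r(P_a-P_b)=b_a-b_b$ with $b_a\in\cG^0(U_a)^{W_0}$ of degree $r$.}

{\bf Proof.} The cocycle $\sigma_r(P_a-P_b)$ is even in $q$, whereas $q\mapsto-q$ acts on $H^1(A,\cO_A)$ as $-1$. So it equals $b_a-b_b$ with $b_a\in\cO_A(U_a)[\xi]$, and we may take $b_a$ even and $W_0$-invariant.

The operators $[L,P_a]$ change sign under $\theta$, and their differences have order at most $r+1$. If their order exceeded $r+1$, their common symbol would be regular on $A$ and odd, hence zero. So their order is at most $r+1$. For the same reason $\sigma_{r+1}[L,P_a]-2(\xi,\partial_q)b_a=0$. Therefore
\be\label{der} (\xi,\partial_q)b_a\in\cG'(U_a).\ee

Let $\pi$ be a wall through 0, and let $i<2m_\pi$ be odd. The part of degree $i$ in $(t,\tau)$ of $b_a$ does not depend on $a$, because $b_a-b_b$ satisfies the wall condition. Its coefficients are regular on the compact connected variety $\pi$, so they do not depend on $y$. By (\ref{der}) this part is annihilated by $\tau\partial_t$, so it does not depend on $t$ either. Choose $U_{a_0}\ni0$ and put $b^0(\xi)=b_{a_0}(0,\xi)$. Then $b^0$ and $b_a$ have the same part of degree $i$ at $\pi$. Hence $b_a-b^0\in\cG^0(U_a)^{W_0}$. $\square$

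Take $W_0=W$ and $f\in I$. By Lemmas 3 and 4, $f$ has a lifting, and after averaging the depth of any lifting can be increased. So $\gr\tilde S=I$, which is the theorem of [3,4].

{\bf Lemma 5.} {\em Let $g\in(\gr S_0)^{W_0}$ be homogeneous, with $g\,(\cG^0)^{W_0}\subset\cG$. Then $g^j(Q^0)^{W_0}\subset\gr S_0$ for large $j$.}

{\bf Proof.} Let $G\in S_0$ have symbol $g$, and let $f\in(Q^0)^{W_0}$ be homogeneous. By hypothesis, $gf$ has a lifting of depth 1. Suppose $(P_a)$ is a lifting of $g^jf$ of depth $j$. Average it over $\theta$ and $W_0$, take $b_a$ from Lemma 4, and choose $T_a\in\cB(U_a)$ with symbol $gb_a$. Then $GP_a-T_a$ is a lifting of $g^{j+1}f$ of depth $j+1$. It remains to find $j_0$ such that any polynomial with a lifting of depth greater than $j_0$ lies in $\gr S_0$.

The sheaf $\cG$ is coherent over $\cO_{A/W}\otimes I$, and $A/W$ is projective. So $H^1(\cG)$ is a finitely generated $I$-module. Let $E_j\subset H^1(\cG)$ be spanned by the classes of the cocycles $\sigma_r(T_a-T_b)$, where $r\ge0$, $T_a\in F_{r+j}\cB(U_a)$ and $\ord(T_a-T_b)\le r$. Multiplication by $\tilde S$ shows that the $E_j$ are $I$-submodules. They increase, so they stabilize at some $j_0$.

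Let $(P_a)$ be a lifting of order $d$ and depth $j>j_0$, and put $r=d-j$. Its cocycle is cohomologous to that of a family $(T_a)$ of order at most $r+j_0<d$. Changing $T_a$ by terms of order $r$, we make the cocycles equal. Then $P_a-T_a$ lifts the same polynomial with depth $j+1$. Repeat this until the depth exceeds $d$. $\square$

To remove the factor $g^j$ we use the following facts [15]. Let $\delta=\prod t_\pi^{m_\pi}$, the product being over the walls through 0, and let $L^{\rm I}$ be the operator of type I with these indices. The algebra $Q^0$ is Gorenstein and is free of rank $|W|$ over $I$. There is a homomorphism $f\mapsto L_f$ from $Q^0$ to the operators commuting with $\delta L^{\rm I}\delta^{-1}$. For homogeneous $f$, the operator $L_f$ has symbol $f$ and is homogeneous of degree $-\deg f$. It preserves $Q^0$, regarded as a space of polynomials in $q$, and the form $(L_fh)(0)$ on $Q^0$ is nondegenerate.

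Let $\hat Q^0$ be the completion of $Q^0$ at $q=0$. Let $N$ be the space of linear functionals on $\delta^{-1}\hat Q^0$ that depend on a finite jet of the numerator, filtered by the order of this jet.

{\bf Lemma 6.} {\em Admissible operators act faithfully on $N$ from the right, and $\gr N\cong Q^0$ as a $\gr S_0$-module. There is a filtered $S_0$-linear map $\iota:S_0\to N$ for which $\gr\iota$ is the inclusion $\gr S_0\subset Q^0$. In particular, $N$ is torsion-free over $S_0$ and free of rank $|W|$ over $\tilde S$.}

{\bf Proof.} A germ $h$ at 0 is quasi-invariant exactly when $h/\delta\in\cM_\pi$ for all walls through 0. So for admissible $P$ of order $d$, the operator $\delta P\delta^{-1}$ preserves the quasi-invariant germs. The homogeneous components of $P$ at 0 are admissible at the walls through 0. They have polynomial symbols, so their degrees are at least $-d$. This gives a filtered action on $N$. It is faithful because $\delta^2\C[[q]]\subset\hat Q^0$.

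If $P\in S_0$ has symbol $f$, the component of degree $-d$ of $\delta P\delta^{-1}$ is $L_f$. Indeed, their difference has degree $-d$ and order less than $d$. It commutes with $\delta L^{\rm I}\delta^{-1}$, so its symbol is polynomial, and it must vanish. Now identify $f\in Q^0$ with the functional $h/\delta\mapsto(L_fh)(0)$, and put $\iota(P)(\phi)=(\delta P\phi)(0)$. $\square$

{\bf Proposition 3.} {\em If the support of the $I$-module $Q^0/\gr S_0$ has codimension at least $2$, then $\gr S_0=Q^0$. For reduced $R$ this always holds, and $\gr S_0=Q$.}

{\bf Proof.} By Lemma 6, $\gr(N/\iota S_0)=Q^0/\gr S_0$. So the annihilator of $N/\iota S_0$ in the polynomial algebra $\tilde S$ has codimension at least 2, as does its ideal of symbols. It therefore contains $G_1,G_2$ with coprime symbols.

For $\varphi\in N$ write $\varphi G_i=\iota P_i$. Then $P_1G_2=P_2G_1$. By coprimality there is an operator $T$ with $\sigma(P_i)=\sigma(T)\sigma(G_i)$, and the operators $P_i-TG_i$ satisfy the same relation. By induction on the order, $P_1=PG_1$ for a periodic differential operator $P$. Since $[L,P]G_1=0$, we have $P\in S_0$. Since $N$ is torsion-free, $\varphi=\iota P$. Thus $\iota$ is surjective and $\gr S_0=Q^0$.

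For reduced $R$, apply Lemmas 3 and 5 with $W_0=1$. They show that the support lies in $\Sigma/W$. $\square$

\section{The Root System $BC_n$}

For the potential (\ref{ino}) some walls of positive index miss the origin. We handle them with a many-variable version of Takemura's Darboux transformations [16].

Fix the index $m$ of the walls $q_i=\pm q_j$. For $\mu\in(\frac12+\Z)^4$, let $S_0(\mu)$ and $\cM_\pi(\mu)$ refer to the system with $m_\nu=|\mu_\nu|-\frac12$. Put $e=\xi_1\cdots\xi_n$.

We need the rational system $L_2=\sum\partial_{z_i}^2-2m(m+1)\sum_{i<j}(z_i-z_j)^{-2}$. It has homogeneous integrals $L_3=\sum\partial_{z_i}^3+(\text{order}\le1)$ and $J=\partial_{z_1}\cdots\partial_{z_n}+\cdots$. The explicit formula in [1, Sec.~5] shows that $J$ is translation invariant and has order one in each variable.

We also use its Baker--Akhiezer function $\psi(z,x)=\rho(z,x)\exp(z,x)$ [6,7,15]. Here $\rho=1+\rho_1+\cdots$ is a finite sum, and $\rho_j$ is homogeneous of degree $-j$ in $z$ and in $x$. The function $v(z)^mv(x)^m\rho$ is a polynomial, $v$ being the Vandermonde product. The function $\psi$ is unchanged when $z$ and $x$ are interchanged, and it lies in $\cM_\pi$ at the walls $z_i=z_j$. It is an eigenfunction of $\sum\partial_{z_i},L_2,L_3,J$, with the eigenvalues given by their symbols at $x$.

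{\bf Lemma 7.} {\em Let $s=\frac12\sum\mu_\nu$ be a positive integer, and put $\mu'_\nu=\mu_\nu-s$. There is a periodic operator $M$ with symbol $e^s$, regular off the walls, that maps $\cM_\pi(\mu)$ into $\cM_\pi(\mu')$ for every wall. Moreover, $\gr S_0(\mu)=\gr S_0(\mu')$.}

{\bf Proof.} Put $K=\sum z_i^2\partial_{z_i}$ and $Z=\sum z_i$. Transferring operators from $z$ to $x$ by their action on $\psi$ reverses products. It sends $Z$ to $\sum\partial_{x_i}$ and $J$ to $x_1\cdots x_n$. Since $[L_2,\sum z_i^3]=6K+6Z$, it sends $K$ to $\sum x_i\partial_{x_i}^2$ plus a function. The identity $(x\partial^2-(s-1)\partial)x^s=x^s(x\partial^2+(s+1)\partial)$ now gives
\[ J^s\bigl(K-(s-1)Z\bigr)=\bigl(K+(s+1)Z\bigr)J^s.\]
Thus $J^s$ is an $SL_2$-invariant operator from $\cO(s-1)^{\boxtimes n}$ to $\cO(-s-1)^{\boxtimes n}$ on $(\mathbb P^1)^n$; for $n=1$ this is Bol's lemma. Hence it is regular off the diagonals and has order $s$ in each variable, also at infinity.

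Now put $z_i=\wp(q_i)$ and
\[ \Phi_\mu=\prod_{i=1}^n\prod_{\nu=1}^3\bigl(z_i-\wp(\omega_\nu)\bigr)^{1/4-\mu_\nu/2},\qquad M=c\,\Phi_{\mu'}J^s\Phi_\mu^{-1}.\]
The function $\Phi_\mu$ is meromorphic in $q$, and $\Phi_{\mu'}/\Phi_\mu$ is proportional to $\prod\wp'(q_i)^s$. So $M$ is periodic and, for suitable $c$, has symbol $e^s$.

At a wall $q_i=\pm q_j$ the reflection interchanges $z_i$ and $z_j$, the functions $\Phi$ are invariant units, and $J$ preserves $\cM_\pi$ by Proposition 1. At a wall $q_i=\omega_\nu$, let $\zeta$ be a local coordinate at $\wp(\omega_\nu)\in\mathbb P^1$. In a local frame of $\cO(s-1)$ we have
\be\label{loc} \Phi_\mu^{-1}\cM_\pi(\mu)=\cO+\zeta^{\mu_\nu}\cO,\ee
where $\cO$ denotes germs holomorphic in $\zeta$ and the other variables. For $\nu=0$ this holds because $\Phi_\mu z_i^{s-1}$ has order $\frac12-\mu_0$ at $q_i=0$. The operator $J^s$ maps (\ref{loc}) into $\cO+\zeta^{\mu_\nu-s}\cO$. Since $\frac12\sum\mu'_\nu=-s$, the first assertion follows.

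For the second assertion we need two observations. Primes on $z$ and $x$ denote omission of the first variable.

(a) {\em The function $\rho$ is bounded as $z_1\to\infty$.} Let $z_1^a\gamma(z',x)$ be the leading term of $v(x)^m\rho$. The equation for $\psi$ shows that the top-degree part of $\gamma$ in $x$ is annihilated by $(x',\partial_{z'})$, so it is polynomial in $z'$. Its degree in $z'$ is at most $-a$. Hence $a\le0$.

(b) {\em Let $F=\gamma\exp(z',x')$, where $\gamma$ is polynomial in $x'$, rational in $z_1$, and zero at $z_1=\infty$. If its only poles in $z_1$ are at $z_1=z_j$, and $F\in\cM_\pi$ there, then $F=0$.} Indeed, $L_2-(x',x')$ preserves $\cM_\pi$. It acts on the top-degree part of $\gamma$ in $x'$ as $2(x',\partial_{z'})$, which raises the order of any pole at $z_1=z_j$. Pole orders in $\cM_\pi$ are at most $m$. So the top-degree part has no poles in $z_1$, and it vanishes.

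Let $P\in S_0(\mu)$, and let $F=\partial_{x_1}^a(v(x)^m\psi)|_{x_1=0}$ with $a<s$. By (a) and (\ref{loc}), $\Phi_\mu F$ lies in $\cM_\pi(\mu)$ at all walls involving $q_1$. The same is then true of $P\Phi_\mu F$ and of its even and odd parts in $q_1$. The ratio $\Phi_{-\mu}/\Phi_\mu$ is elliptic and odd in $q_1$, so this decomposition has the form
\[ P\Phi_\mu F=\Phi_\mu F_++\Phi_{-\mu}F_-,\]
with $F_\pm$ rational in $z_1$. By (\ref{loc}), $F_\pm$ is a regular section of $\cO(\pm s-1)$ away from $z_1=z_j$. So (b) gives $F_-=0$ and $J^sF_+=0$.

The same argument applies to each variable. Hence $T=J^s\Phi_\mu^{-1}P\Phi_\mu$ maps $v(x)^m\psi$ to a multiple of $(x_1\cdots x_n)^s$. Taking the top degree in $x$, we see that $\sigma(J^s)$ divides $\sigma(T)$. Subtracting a left multiple of $J^s$ and using induction on the order, we find that $T$ is a left multiple of $J^s$. Thus $MP=P'M$, where $P'$ is periodic and $\sigma(P')=\sigma(P)$.

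The construction applied to $-\mu'$ gives an operator $M^-$ that maps $\cM_\pi(\mu')$ into $\cM_\pi(\mu)$. By Proposition 2, both $MM^-$ and $P'MM^-=MPM^-$ lie in $S_0(\mu')$. Therefore $P'\in S_0(\mu')$. The reverse inclusion follows by symmetry. $\square$

{\bf Proposition 4.} {\em For $R=BC_n$ we also have $\gr S_0=Q$.}

{\bf Proof.} The system does not depend on the signs of the $\mu_\nu$. So Lemma 7 applies to the reflection of $\mu$ in each $\beta_j$, with $s=|(\beta_j,\mu)|$; if $s=0$, take $M=1$. The product of these four reflections is $-1$. Composing the four operators $M$ gives
\be\label{odd} e^{2m_*+1}\in\gr S_0.\ee
The reflections change neither $m_*$ nor $\gr S_0$, so we may assume that all $(\beta_j,\mu)\ge0$. Then $m_0=m_*$ and $Q^0=Q$. By Proposition 3 it suffices to show that no prime $\mathfrak p\subset I$ of height one lies in the support of $Q/\gr S_0$.

For $\mathfrak p\ne(e^2)$ this follows from Lemmas 3 and 5, because $e^{2m_*}\cG^0\subset\cG'$.

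Let $\mathfrak p=(e^2)$. The invariant $D=\prod_{i<j}(\xi_i^2-\xi_j^2)^2$ vanishes on $\Sigma$. If $W_0$ is the group generated by the sign changes $s_i$, then $(\cG^0)^{W_0}\subset\cG'$. Lemma 5, with $g$ a power of $D$, shows that
\[ g_i=D^b(e/\xi_i)^{4m_*+2}\in\gr S_0\]
for large $b$. For large $b$ we also have $g_i(\cG^0)^{s_i}\subset\cG$. A second application of Lemma 5 gives $g_i^jQ^{s_i}\subset\gr S_0$ for large $j$. If $f\in Q$ is odd in $\xi_i$, then $g_if\in e^{2m_*+1}Q^{s_i}$. So (\ref{odd}) gives $g_i^{j+1}Q\subset\gr S_0$. Finally, $\sum_ig_i^{j+1}$ lies in $I$ and not in $\mathfrak p$. $\square$

\section{Periodic Integrals for Arbitrary Constants}

We shall reach types II and III by a limit. For $\Gamma=\Z\omega$ put $\Gamma_T=\Z\omega+\Z iT\omega$. Let $L_T$ be the elliptic operator with the same constants, taking $k_2=k_3=0$ in (\ref{ino}). Then $L_T\to L$ as $T\to\infty$, locally uniformly off the walls. The two systems have the same algebra $Q$.

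{\bf Lemma 8.} {\em For each $T$, suppose we are given a $p$-dimensional space of operators $Y$ of order at most $d$ with $[L_T,[L_T,Y]]=0$. Along some sequence $T\to\infty$, suitable bases converge to $p$ linearly independent operators, locally uniformly off the walls.}

{\bf Proof.} Choose bases whose jets of a fixed high order at a base point are orthonormal, and pass to a sequence along which these jets converge. By Lemma 1 and descending induction on $r$, the coefficients of $[L_T,Y]$ converge, and then so do those of $Y$. The limiting jets are orthonormal. $\square$

{\bf Theorem 1.} {\em For every system of type} II, III {\em or} IV {\em and all complex constants,}
\be \gr S_0=Q.\ee
{\em That is, a homogeneous polynomial is the symbol of a periodic} IM {\em if and only if it is quasi-invariant.}

{\bf Proof.} The inclusion $\gr S_0\subset Q$ follows from the wall conditions, except for the condition involving $m_*$. For this condition, let $P\in S_0$ be odd under $s_1$. Let $d$ be its order and $d'$ its order in $\partial_2,\dots,\partial_n$. The part of order $d'$ is annihilated by $\sum_{i\ge2}\xi_i\partial_{q_i}$. Its coefficients are thus polynomial in $q_2,\dots,q_n$, and by periodicity they depend on $q_1$ only. The coefficient of each monomial in $\xi_2,\dots,\xi_n$ is then an odd periodic admissible operator in one variable. By Proposition 4 for $n=1$, it is zero or has order at least $2m_*+1$. Hence $d-d'\ge2m_*+1$, and $\xi_1^{2m_*+1}$ divides $\sigma(P)$.

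It remains to show that $\dim F_dS_0\ge\dim F_dQ$. In type IV, $F_dS_0$ is the kernel of $\ad L$ on a finite-dimensional space independent of the constants, namely the periodic operators of order at most $d$ with poles of order at most $d$ on the walls. So the inequality $\dim F_dS_0\ge p$ is a Zariski-closed condition on the constants. Replace each parameter $k$ of infinite index by an arbitrary integer greater than $d$. This does not change $F_dQ$, and the required inequality holds at all these points by Propositions 3 and 4. Their Zariski closure contains the given point.

Types II and III now follow from Lemma 8. $\square$

Let $W_\infty\subset W$ be generated by the reflections with $m_\alpha=\infty$.

{\bf Corollary 1.} {\em We have $\gr\tilde S=I$. The algebra $S_0$ is the centralizer of $\tilde S$, and it is a free $\tilde S$-module of rank $[W:W_\infty]$. For an integer system it is Gorenstein.}

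{\bf Proof.} The first assertion follows by averaging. The centralizer of $\tilde S$ has constant symbols, so the proof of Proposition 2 applies to it. Replace the infinite $m_\alpha$ by 0. Then $Q$ is the algebra of $W_\infty$-invariants of the resulting algebra of quasi-invariants, which is free over $I$ and has fraction field $\C(\xi)$. So $Q$ is free of the stated rank. Freeness and the Gorenstein property pass from $\gr S_0$ to $S_0$. $\square$

The Hilbert series of $Q$ is known for finite indices [17,18], so Theorem 1 gives the number of periodic IM of each order. For example, if $R$ is simply laced with Coxeter number $h$ and index $m$, there are noninvariant IM of order $mh+1$. For $E_8$ this order is $30m+1$.

\section{The Algebra of All Integrals}

Consider an integer system of type II, III or IV. By Corollary 1, the proof of Lemma 6 applies to all these types, and $N$ is a torsion-free $S_0$-module of rank one. It is isomorphic to $S_0$ whenever $Q^0=Q$. This is so for all reduced $R$. For $BC_n$ it can be arranged by moving the origin to a point $(\omega_\nu,\dots,\omega_\nu)$, except in type IV with $m_*>\max m_\nu$.

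Let $G_1,\dots,G_n$ be generators of $\tilde S$.

{\bf Lemma 9.} {\em There are admissible operators $Y_1,\dots,Y_n$ on $V$ with $[Y_i,S_0]\subset S_0$ and $\det([Y_i,G_j])\ne0$.}

{\bf Proof.} Let $\cY$ be the right $S_0$-module of operators $Y$ such that
\[ [L,Y]\in S_0,\qquad Y(q+\lambda)-Y(q)\in S_0\quad(\lambda\in\Lambda).\]
They are admissible by Proposition 1. For $G\in S_0$ the operator $[Y,G]$ is a periodic IM, so $[Y,S_0]\subset S_0$. By Theorem 1, $\dim F_dS_0=d^n/n!+O(d^{n-1})$. We claim that
\be\label{count} \dim F_d\cY-\dim F_dS_0\ge n\,d^n/n!+O(d^{n-1}).\ee
By Lemma 8 it suffices to prove this in type IV.

The sheaf $F_d\cB$ is coherent on $A/W$. It is cut out from the operators with poles of order at most $d$ by finitely many linear equations on Laurent coefficients at generic points of the walls. Its analytification is therefore the sheaf of periodic admissible operators of order at most $d$ with meromorphic coefficients.

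Given a homomorphism $c:\Lambda\to F_dS_0$, the equations $Y(q+\lambda)-Y(q)=c(\lambda)$ have admissible solutions of order at most $d$ locally over $A/W$. The obstruction to a global solution is linear in $c$, and by GAGA it lies in $H^1(F_d\cB)$. A global solution belongs to $\cY$, since $[L,Y]$ is periodic and admissible. Now consider the exact sequence
\[ H^0(\cO_A[\xi]/\cG)\to H^1(\cG)\to H^1(A,\cO_A)\otimes\C[\xi].\]
The first term is a finitely generated torsion $I$-module, by Lemma 3, and $\dim H^1(A,\cO_A)=n$. Summing over degrees gives $\dim H^1(F_d\cB)\le n\,d^n/n!+O(d^{n-1})$. The homomorphisms $c$ form a space of dimension $2n\dim F_dS_0$. This proves (\ref{count}).

By Corollary 1, the map $Y\mapsto([Y,G_j])_j$ embeds $\cY/S_0$ in $S_0^n$. It raises the order by a bounded amount. If the image had rank less than $n$, it would project injectively to $S_0^{n-1}$, contrary to (\ref{count}). $\square$

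Recall that a differential operator on the $S_0$-module $N$ is a linear map whose sufficiently long iterated commutators with elements of $S_0$ vanish.

{\bf Theorem 2.} {\em Consider a system of type} II, III {\em or} IV.
\begin{enumerate}
\item {\em If the system is not integer, then $S=S_0$ is commutative and $\gr S=Q$.}
\item {\em If it is integer, then $S$ is isomorphic to the algebra of all differential operators on $N$ that commute with $L$. When $Q^0=Q$, and in particular for reduced $R$,}
\be S\cong\{D\in\cD(X):[D,L]=0\},\qquad X={\rm Spec}\,S_0,\ee
{\em where $\cD(X)$ is the algebra of differential operators on $X$, and $L$ is regarded as a function on $X$. For integer systems with $n\ge2$ the algebra $S$ is noncommutative.}
\end{enumerate}
{\em Thus $S=\tilde S$ if and only if $m_\alpha=\infty$ for all $\alpha$.}

{\bf Proof.} Part 1 follows from Proposition 2 and Theorem 1, and the last assertion then follows from Corollary 1.

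Let the system be integer. The algebra $S$ acts faithfully on $N$. Translations by $\Lambda$ act unipotently on $F_dS$, since the symbols are polynomial. Hence $S=\bigcup S^{(r)}$, where $S^{(r)}$ consists of the IM whose $(r+1)$-fold differences with respect to $\Lambda$ vanish. The $r$-fold differences of an element of $S^{(r)}$ lie in the commutative algebra $S_0$. So $[S_0,S^{(r)}]\subset S^{(r-1)}$, and $S$ acts by differential operators.

Conversely, let $D$ be a differential operator on $N$, written on the right, that commutes with $L$. Let $K=S_0\otimes_{\tilde S}{\rm Frac}\,\tilde S$ be the fraction field of $S_0$. Then $N\otimes_{S_0} K$ has dimension one over $K$. By Lemma 9, the $Y_i$ induce a basis of the derivations of $K$. So $D$ is a linear combination of monomials in the $Y_i$, with right coefficients in $K$. Clearing denominators, we find $G\in\tilde S\setminus0$ and an admissible operator $P_1$ that acts on $N$ as $DG$. In particular, $P_1$ annihilates every $\phi\in N^*=\delta^{-1}\hat Q^0$ with $G\phi=0$.

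We show that $P_1$ is a left multiple of $G$. Let $\cD$ be the algebra of differential operators over the fraction field $\hat K$ of $\C[[q]]$. It is a free right $\tilde S$-module, since $\C[\xi]$ is free over $I$. Let $\mathfrak j\subset\tilde S$ be an ideal of finite codimension $p$ containing $G$. Then $\cD/\cD\mathfrak j$ has dimension $p|W|$ over $\hat K$. The solutions of $\mathfrak j\phi=0$ in $N^*$ form the space $(N/N\mathfrak j)^*$, which has dimension $p|W|$ over $\C$ by Lemma 6. By the Wronskian criterion, an operator annihilating all of them lies in $\cD\mathfrak j$. The intersection of these ideals $\mathfrak j$ is $(G)$. Hence $P_1=PG$ with $P\in\cD$.

Dividing symbol by symbol shows that $P$ is meromorphic on $V$. By faithfulness $[L,P_1]=0$, so $P\in S$. Since $N$ is torsion-free, $P$ acts as $D$. Composing the right action with $\theta$, which fixes $S_0$, gives the required isomorphism.

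Finally, for $n\ge2$ some nontrivial combination $\sum Y_iC_i$, with $C_i\in S_0$, commutes with $L$. By Lemma 9 it does not commute with $\tilde S$. $\square$

For types I and V it suffices to combine Proposition 1 with the $SL_2$-action of [18]. Let $\cB_{\rm rat}$ be the algebra of admissible operators on $V$ with rational coefficients.

If all $m_\alpha$ are infinite, its symbols are $W$-invariant polynomials. Dunkl operators produce all such symbols, so $\cB_{\rm rat}$ is the spherical rational Cherednik algebra. If all $m_\alpha$ are finite, then $\delta\cB_{\rm rat}\delta^{-1}$ is the algebra of differential operators on $Q$.

{\bf Theorem 3.} {\em In types} I {\em and} V, {\em for all constants, $S$ is the centralizer of $L$ in $\cB_{\rm rat}$. In type} I {\em it is isomorphic to the centralizer of $(q,q)$ in $\cB_{\rm rat}$. In type} V {\em it is isomorphic to the subalgebra of operators homogeneous of degree zero.}

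{\bf Proof.} A meromorphic function on $V$ with rational derivatives is rational. So Lemma 1 and Proposition 1 give $S\subset\cB_{\rm rat}$. The operators $L^{\rm I}$, $(q,q)$ and $(q,\partial_q)+n/2$ span $sl_2$. As in Lemma 2, its adjoint action is locally finite, so it integrates to an action of $SL_2(\C)$ by automorphisms. The nilpotent element $L^{\rm I}$ is conjugate to a multiple of $(q,q)$. The semisimple element $L^{\rm I}-\omega^2(q,q)$ is conjugate to a multiple of $(q,\partial_q)+n/2$. $\square$

\section{Symmetric Spaces}

Consider an irreducible symmetric space of noncompact type, or its compact dual, with root multiplicities $d_\alpha$. By [1], the radial parts of its Laplace operators are conjugate to the algebra $\tilde S$ of a system of type II or III. For an indivisible root $\alpha$, formula (12) of [1] gives $k=\frac12(d_\alpha+d_{2\alpha})-1$ on the walls $q_\alpha\in\Gamma$, and $k=\frac12d_{2\alpha}-1$ on the other walls orthogonal to $\alpha$. Theorem 2 gives the following.

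{\bf Corollary 2.} {\em The radial parts of the Laplace operators give all} IM {\em if and only if, for each indivisible root $\alpha$, one of $d_\alpha,d_{2\alpha}$ is odd. The algebra $S$ is noncommutative if and only if $n\ge2$ and all multiplicities are even.}

The table lists the spaces of rank $n\ge2$ with $S\ne\tilde S$. In the first three rows $S$ is noncommutative. In the remaining rows $S=S_0$.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Space & $R$ & Finite $m_\alpha$ & Rank of $S_0$ over $\tilde S$\\
\hline
complex group of motions & reduced & $0$ & $|W|$\\
$A\,II$ & $A_n$ & $1$ & $(n+1)!$\\
$E\,IV$ & $A_2$ & $3$ & $6$\\
\hline
$BD\,I$ for $SO_0(n+2p,n)$, $p\ge1$ & $B_n$ & $p-1$ & $2$\\
$A\,III$ & $C_n$, $BC_n$ & $0$ & $n!$\\
$C\,II$, $D\,III$ & $C_n$, $BC_n$ & $1$ & $n!$\\
$E\,III$ & $BC_2$ & $2$ & $2$\\
$E\,VII$ & $C_3$ & $3$ & $6$\\
$E\,II$, $E\,VI$, $E\,IX$ & $F_4$ & $0$, $1$, $3$ & $6$\\
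\hline
\end{tabular}
\end{center}

\end{document}
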